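\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{booktabs,tabularx,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\ZZ}{\mathbb Z}
\title{\bfseries A proof of the Aharoni--Berger--Jo\'o conjecture: Independence complexes and independent transversals of $K_{3,3}$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite simple graph on $n$ vertices with degrees at most $\Delta$, and let $\eta(G)$ be the homological connectivity of its independence complex plus two. We prove that if $G$ has no $K_{3,3}$ minor, then
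\[
 \eta(G)\geq\frac{n}{\Delta+2}.
\]
This settles a conjecture of Aharoni, Berger and Jo\'o for every $\Delta$: in such a graph, and in particular in a planar graph, every vertex partition into parts of size at least $\Delta+2$ has an independent transversal. The constant is optimal for each $\Delta\geq2$. We deduce a list coloring theorem and a sharp bound on the projective dimension of edge ideals, and we show that the corresponding constant for $K_5$-minor-free graphs is $\Delta+3$. The main tool is a contraction lemma for independence complexes. It applies the induction hypothesis to a minor of $G$ in order to move homology classes off a prescribed set of vertices, and it reaches graphs in which Meshulam's edge recursion loses too many vertices at every edge. A count of angles in a plane subgraph completes the proof.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a finite simple graph whose degrees are at most $\Delta$, let $\Ind(G)$ be the simplicial complex of its independent sets, and put
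\[
 \eta(G)=\min\{j+1:\Ht_j(\Ind(G);\ZZ)\ne0\}.
\]
The value is $\infty$ when all reduced homology vanishes, as it does when $G$ has an isolated vertex. The graph without vertices has $\eta=0$. Given a partition $V=V_1\sqcup\dots\sqcup V_m$, an \emph{independent transversal} is an independent set with one vertex in each part.

Haxell \cite{Hax95,Hax01} proved that parts of size $2\Delta$ always admit an independent transversal. Szab\'o and Tardos \cite{ST} showed that $2\Delta-1$ is not enough, using disjoint copies of $K_{\Delta,\Delta}$. The topological Hall theorem of Aharoni and Haxell \cite{AH}, in the homological form due to Meshulam \cite{Mes01,Mes03}, derives results of this kind from lower bounds on $\eta$.

For restricted classes of graphs the threshold can be close to $\Delta$. Aharoni, Berger and Jo\'o \cite[Conjecture 4.10]{ABJ} conjectured that if $G$ has no $K_{3,3}$ minor, and in particular if $G$ is planar, then the condition
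\[
 |V_i|\geq\Delta+2\qquad(1\leq i\leq m)
\]
guarantees an independent transversal.

Bounds of this shape are known for chordal graphs, where $\Delta+1$ suffices \cite{ABZ}, and for line graphs of simple graphs, where $\Delta+2$ suffices \cite{AAB}. Loh and Sudakov \cite{LS} obtained $(1+o(1))\Delta$ when each vertex has $o(\Delta)$ neighbors in any one part. The conjecture follows from Haxell's theorem when $\Delta\leq2$. For $\Delta=3$ it follows from a theorem of Aharoni, Holzman, Howard and Spr\"ussel \cite{AHHS}, by which parts of size $2\Delta-1$ can fail only in the presence of $K_{\Delta,\Delta}$. For planar graphs with $\Delta\geq11$ it can be read off from Meshulam's recursion and the light edge theorem of Kotzig and Borodin \cite{Kot,Bor}. We prove it for all degrees and for the whole class, in a stronger topological form.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a finite simple graph with no $K_{3,3}$ minor and with degrees at most $\Delta$. Then
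\begin{equation}\label{eq:main}
 \boxed{\eta(G)\geq\frac{|V|}{\Delta+2}.}
\end{equation}
Consequently, every partition of $V$ into parts of size at least $\Delta+2$ has an independent transversal.
\end{theorem}
For each $\Delta\geq2$, both assertions fail for planar graphs if $\Delta+2$ is replaced by $\Delta+1$; see Section~\ref{subsec:sharp}.

\subsection{The main reduction and the plan of the proof}
For an edge $e=uv$ put $X_e=N(u)\cup N(v)$. Meshulam's recursion compares $G$ with the subgraphs $G-e$ and $G-X_e$. It shows that every edge of a minimal counterexample to \eqref{eq:main} has $|X_e|\geq\Delta+3$. For $\Delta\geq7$ this is all the topology we need. For each $\Delta\in\{3,4,5,6\}$, however, there are planar graphs in which every edge satisfies that inequality. These degrees require the following reduction.

\medskip\noindent\textbf{Contraction (Lemma~\ref{lem:contract}).}
\emph{In a minimal counterexample, let $a,u,v,b$ be an induced path whose middle edge has $|X_{uv}|=\Delta+3$. Then $a$ and $b$ together have more than $\Delta$ neighbors outside $X_{uv}$.}

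\medskip
The proof contracts $X_{uv}$ to a single vertex. This restores the one vertex that the recursion is short of, and it is available because the class is closed under minors.

\paragraph{Principal consequences.}
A $K_{3,3}$-minor-free graph is colorable from lists of size $d+2$ whenever its color degrees are at most $d$. The quotient by its edge ideal has projective dimension at most $(1-1/(\Delta+2))|V|$. Section~\ref{sec:consequences} contains these results and the analogue of Theorem~\ref{thm:main} for $K_5$-minor-free graphs.

Sections~\ref{sec:surplus} and \ref{sec:zero} derive local restrictions on a minimal counterexample. Section~\ref{sec:plane} finds a plane subgraph without separating short cycles and states Euler's formula for it in terms of angles. Sections~\ref{sec:small} and \ref{sec:large} construct angles that violate this formula.

\section{Surplus and contraction}\label{sec:surplus}
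Fix $\Delta$ and put $D=\Delta+2$. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, $d(v)$ for the degree, and $t(uv)$ for the number of common neighbors of the ends of an edge. A \emph{$j$-vertex} is a vertex of degree $j$. The \emph{cost} of an edge $e=uv$ and the \emph{surplus} of a graph $G$ are
\[
 c(e)=|X_e|=d(u)+d(v)-t(uv),\qquad \sigma(G)=D\,\eta(G)-|V(G)|.
\]
Thus \eqref{eq:main} says that $\sigma(G)\geq0$. We write $c_F$ for the cost computed in another graph $F$. The table summarizes the remaining terms.
\begin{center}
\small
\begin{tabularx}{\linewidth}{@{}lX@{}}
\toprule
Symbol or term & Meaning\\
\midrule
$G-e$ & The graph with the edge $e$ deleted and all vertices kept.\\
$G_e$ & The induced subgraph $G-X_e$; note that $X_e$ contains both ends of $e$.\\
Light edge & An edge of cost exactly $\Delta+3$.\\
$\Ht_j(F)$ & The reduced integral homology group $\Ht_j(\Ind(F);\ZZ)$.\\
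\bottomrule
\end{tabularx}
\end{center}
Chains are augmented, so the graph without vertices has $\Ht_{-1}=\ZZ$. The symbol $*$ denotes the join of complexes or of chains.

\begin{lemma}[Meshulam's edge recursion \cite{Mes03}]\label{lem:edge}
For every edge $e=uv$ of a graph $G$ there is an exact sequence
\[
 \Ht_{j-1}(G_e)\longrightarrow\Ht_j(G)\longrightarrow\Ht_j(G-e),
\]
whose first map sends a cycle $\zeta$ to $(u-v)*\zeta$. In particular,
\begin{equation}\label{eq:recursion}
 \sigma(G)\geq\min\{\sigma(G-e),\ \sigma(G_e)+D-c(e)\}.
\end{equation}
\end{lemma}
\begin{proof}
The complex $\Ind(G-e)$ is the union of $\Ind(G)$ and the join of the segment $uv$ with $\Ind(G_e)$. The latter is contractible, and the intersection of the two is the suspension of $\Ind(G_e)$ with poles $u,v$. The Mayer--Vietoris sequence gives the exact sequence. Hence $\eta(G)\geq\min\{\eta(G-e),\eta(G_e)+1\}$, which is \eqref{eq:recursion}.
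\end{proof}

From here to the end of Section~\ref{sec:large}, $G$ is a \emph{minimal counterexample}. This means that $G$ has no $K_{3,3}$ minor, has degrees at most $\Delta$, satisfies $\sigma(G)<0$, and has as few vertices, and then as few edges, as possible.

\begin{lemma}\label{lem:basic}
Every edge of $G$ has cost at least $\Delta+3$, and $\sigma(G_e)=0$ for every light edge $e$. All degrees are at least three, so $\Delta\geq3$. For every edge $uv$,
\begin{equation}\label{eq:tri}
 t(uv)\leq d(u)-3,\qquad\text{and equality implies that $d(v)=\Delta$ and $uv$ is light.}
\end{equation}
\end{lemma}
\begin{proof}
By minimality, $\sigma(G-e)\geq0$ and $\sigma(G_e)\geq0$. So \eqref{eq:recursion} forces $\sigma(G_e)+D-c(e)\leq-1$, which proves the first sentence. The inequality $c(uv)\geq\Delta+3$ reads $t(uv)\leq d(u)-3-(\Delta-d(v))$, giving \eqref{eq:tri}. Since $\sigma(G)<0$, the graph is nonempty and has no isolated vertex. Thus \eqref{eq:tri} also gives the bound on the degrees.
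\end{proof}

For a light edge $uv$ write $X=X_{uv}$ and
\[
 A=N(u)\setminus N[v],\qquad B=N(v)\setminus N[u].
\]
We call $A$ and $B$ the two \emph{sides} of $uv$. For $x\in A\cup B$ put $h(x)=\Delta-1-|N(x)\setminus X|$. Explicitly, for $a\in A$ and $b\in B$,
\begin{equation}\label{eq:h}
 \begin{aligned}
 h(a)&=\Delta-d(a)+t(ua)+|N(a)\cap B|,\\
 h(b)&=\Delta-d(b)+t(vb)+|N(b)\cap A|.
 \end{aligned}
\end{equation}

\begin{lemma}[Contraction]\label{lem:contract}
Let $e=uv$ be light, and let $a\in A$ and $b\in B$ be nonadjacent. Then the set $Y=(N(a)\cup N(b))\setminus X$ has more than $\Delta$ elements. Equivalently,
\begin{equation}\label{eq:key}
 h(a)+h(b)+|(N(a)\cap N(b))\setminus X|\leq\Delta-3.
\end{equation}
\end{lemma}
\begin{proof}
The two statements are equivalent by inclusion and exclusion. Suppose that $|Y|\leq\Delta$. Put $n=|V(G)|$ and $k=\eta(G)$, so that $n>Dk$ and $\Ht_{k-1}(G)\ne0$.

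Form $F$ from $G_e$ by adding one vertex $z$ with neighborhood $Y$. The set $X$ induces a connected subgraph, and $F$ is obtained by contracting it and deleting edges. Thus $F$ has no $K_{3,3}$ minor. Each vertex of $Y$ has lost a neighbor in $X$, so the degrees of $F$ are at most $\Delta$. Since $F$ has $n-D>D(k-1)$ vertices, minimality gives $\eta(F)\geq k$. Hence $\Ht_{k-2}(F)=0$. Now $\Ind(F)$ is obtained from $\Ind(G_e)$ by attaching a cone over $\Ind(G_e-Y)$. By the Mayer--Vietoris sequence, the map
\[
 \Ht_{k-2}(G_e-Y)\longrightarrow\Ht_{k-2}(G_e)
\]
is surjective.

Minimality also gives $\eta(G-e)>k$, so $\Ht_{k-1}(G-e)=0$. By Lemma~\ref{lem:edge}, every class in $\Ht_{k-1}(G)$ is therefore represented by $(u-v)*\zeta$ for a cycle $\zeta$ of $\Ind(G_e-Y)$. The pairs $ub$, $ba$, $av$ are independent, so they form a path $\Pi$ from $u$ to $v$ in $\Ind(G)$. No vertex of $\Pi$ has a neighbor in $G_e-Y$. Thus $\Pi*\Ind(G_e-Y)$ is a contractible subcomplex of $\Ind(G)$, and it carries $(u-v)*\zeta$. It follows that $\Ht_{k-1}(G)=0$, a contradiction.
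\end{proof}

\begin{remark}
When $Y$ is empty, the last step is the null-homotopy that Adamaszek \cite{Ada} uses to split independence complexes. The passage to the minor $F$ is what allows $Y$ to have up to $\Delta$ elements.
\end{remark}

\section{Graphs of surplus zero}\label{sec:zero}
By Lemma~\ref{lem:basic}, the next lemma applies to $G_e$ for every light edge $e$.

\begin{lemma}[Zero surplus]\label{lem:zero}
Let $F$ be a proper subgraph of $G$ with $\sigma(F)=0$. With degrees, neighborhoods and distances taken in $F$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $c_F(f)\leq\Delta+1$, then $\sigma(F-f)=0$.
\item Every vertex has degree at least two.
\item The two neighbors of a vertex of degree two are nonadjacent and have degree $\Delta$.
\item Two vertices of degree two at distance at most three have the same neighborhood.
\end{enumerate}
\end{lemma}
\begin{proof}
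All subgraphs of $F$ have nonnegative surplus. Under the hypothesis of (i), the second term of the minimum in \eqref{eq:recursion} is positive, so the first is zero.

A graph with an isolated vertex has infinite surplus. The edge at a vertex of degree one has cost at most $\Delta+1$, and deleting it isolates that vertex. So (i) implies (ii). If (iii) fails, one of the edges at the vertex has cost at most $\Delta+1$. Deleting it gives a graph of surplus zero with a vertex of degree one, contrary to (ii).

Suppose that $x,y$ violate (iv). They are nonadjacent by (iii), since $\Delta\geq3$. If they have a common neighbor, let $p$ be the other neighbor of $x$. Otherwise let $p$ follow $x$ on a path of length three to $y$. In both cases, for $f=xp$, the set $N_F(x)\cup N_F(p)$ contains a neighbor of $y$ but not $y$ itself. Thus $F-f$ and $F_f$ both have a vertex of degree at most one, and both have positive surplus by (ii). Since $c_F(f)\leq D$, inequality \eqref{eq:recursion} gives $\sigma(F)>0$, a contradiction.
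\end{proof}

\section{A plane piece and its angles}\label{sec:plane}
We use the theorem of Wagner and Hall \cite{Hall}: a $3$-connected graph with no $K_{3,3}$ minor is planar or is $K_5$. A face of a plane graph is \emph{inner} if it is bounded.

\begin{lemma}[Plane piece]\label{lem:piece}
There are a $2$-connected induced subgraph $P$ of $G$, a plane drawing of $P$ with outer cycle $C$, and a partition $V(P)=U\sqcup R$ with $R\subseteq V(C)$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every neighbor in $G$ of a vertex of $U$ lies in $P$;
\item every induced cycle of $P$ of length at most four bounds a face, and it bounds an inner face if it meets $U$;
\item either $|R|=2$, or $C$ is an induced cycle of length at most four, $R=V(C)$, and at least three edges join $U$ to $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a $3$-connected minor.} Call a pair of disjoint vertex sets $(U_0,R_0)$ admissible if $U_0\ne\varnothing$, $|R_0|\leq2$, all neighbors of $U_0$ lie in $U_0\cup R_0$, and, in case $|R_0|=2$, the two vertices of $R_0$ are joined by a path in $G-U_0$. The pair $(V(G),\varnothing)$ is admissible. Choose an admissible pair with $|U_0|$ minimum. Then $G[U_0]$ is connected, and $|U_0|\geq2$ because all degrees are at least three.

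We claim that $R_0$ consists of two vertices $x,y$, each with a neighbor in $U_0$. Otherwise, discard the vertices of $R_0$ that have no such neighbor. Then move a vertex of $U_0$ into $R_0$, choosing it adjacent to the remaining vertex of $R_0$ if there is one. This gives a smaller admissible pair.

Let $H$ be $G[U_0\cup R_0]$ with the edge $xy$ added if it is absent. It is a minor of $G$ with at least four vertices. Suppose that a smallest separating set $S$ of $H$ has at most two elements. Since $x,y$ are adjacent in $H$, some component $U'$ of $H-S$ lies in $U_0$. If $|S|=2$, the vertices of $S$ are joined by a path through another component. Replacing $xy$ by a path in $G-U_0$ if necessary, we see that they are joined in $G-U'$. Hence $(U',S)$ is admissible, and so $U'=U_0$. But then $S=R_0$ and $H-S$ is connected, a contradiction. Thus $H$ is $3$-connected.

If $H=K_5$, an edge inside $U_0$ has cost five in $G$, contrary to Lemma~\ref{lem:basic}. So $H$ is planar. Draw it with $xy$ on the outer face, and let $P_0=G[U_0\cup R_0]$ inherit the drawing. This graph is $2$-connected and has $x,y$ on its outer cycle.

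\emph{Step 2: short cycles.} If no induced cycle of $P_0$ of length at most four has a vertex in its interior, take $(P,U,R)=(P_0,U_0,R_0)$. Otherwise choose such a cycle $C$ whose set $U$ of interior vertices is smallest. Put $R=V(C)$ and $P=G[U\cup R]$. Then $U\subseteq U_0$, which gives (i). The graph $P$ is the part of $P_0$ in the closed disc bounded by $C$, and so it is $2$-connected. Any other induced cycle of $P$ of length at most four meets $U$. It therefore has fewer interior vertices than $C$, hence none, which gives (ii). Finally, if at most two edges joined $U$ to $R$, their ends in $R$ would separate $H$.
\end{proof}

Fix $P,C,U,R$ as in the lemma. The numbers $d$ and $t$ continue to refer to $G$. A \emph{corner} is an incidence of a vertex of $P$ with a face. It is \emph{triangular} or \emph{square} if the face is inner and has length three or four, respectively, and \emph{large} otherwise. An edge at a vertex has two corners \emph{beside} it. We record three consequences of Lemma~\ref{lem:piece}.
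\begin{enumerate}[label=(P\arabic*)]
\item If $u\in U$, two neighbors of $u$ are adjacent exactly when they enclose a triangular corner of $u$. So $t(uv)$ is the number of triangular corners of $u$ beside $uv$.
\item If $uv$ is light and $u,v\in U$, then $a\in A$ and $b\in B$ are adjacent exactly when $uabv$ bounds an inner face.
\item Two inner faces never share two consecutive edges. Indeed, a vertex of $U$ has at least three corners, and a vertex of $R$ has an outer corner.
\end{enumerate}

An \emph{angle system} assigns a number to each corner, with the following properties. Outer corners have angle $180$. Triangular corners have angle $60$, and all other corners have angle at least $90$. The angles in an inner face of length $\ell$ sum to at most $180(\ell-2)$. The system may also prescribe \emph{payments} along edges. Every payment goes to a vertex of $U$. A vertex of $R$ pays at most $30$ along each edge, and at most $15$ if that edge borders an inner triangular face. The \emph{total} of a vertex is the sum of its angles, plus what it receives, minus what it pays.

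\begin{lemma}[Angle count]\label{lem:angles}
In every angle system, some vertex of $U$ has total less than $360$.
\end{lemma}
\begin{proof}
If $P$ has $f$ inner faces, Euler's formula bounds the sum of all totals by
\begin{equation}\label{eq:euler}
 360\,|E(P)|-360f=360\,(|V(P)|-1).
\end{equation}
It therefore suffices to show that the totals on $R$ sum to more than $360(|R|-1)$. Deduct each payment by a vertex of $R$ in equal halves from its two corners beside the edge. An inner corner keeps at least $60-\tfrac{15}{2}i$, where $i\leq2$ is the number of its two edges that lead to $U$. An outer corner keeps at least $150$.

If $|R|=2$, each vertex of $R$ has total at least $150+45$, and $390>360$. Otherwise let $J\geq3$ edges join $U$ to $R$. The outer corners lose nothing, and there are $|R|+J$ inner corners at $R$. So the totals on $R$ sum to at least
\[
 180|R|+60(|R|+J)-15J\geq240|R|+135.
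\]
This exceeds $360(|R|-1)$ for $|R|\leq4$.
\end{proof}

\section{Degrees three and four}\label{sec:small}
In this section no payments are needed. We shall use that, for a light edge $uv$, there are no distinct $a,a'\in A$ and distinct $b,b'\in B$ with all four edges between them. Otherwise $\{v,a,a'\}$ and $\{u,b,b'\}$ would span a $K_{3,3}$.

\begin{proposition}\label{prop:three}
There is no minimal counterexample with $\Delta=3$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:basic}, $G$ is cubic and triangle-free, and all its edges are light. By \eqref{eq:key}, a vertex with $h\geq1$ is adjacent to the whole opposite side.

Suppose $uabv$ is a $4$-cycle, and write $A=\{a,a'\}$ and $B=\{b,b'\}$. Since $h(a),h(b)\geq1$, the edges $ab'$ and $a'b$ are present. Then $h(a')\geq1$, so $a'b'$ is present too, and we obtain a $K_{3,3}$. Next suppose $uapbv$ is a $5$-cycle. Then $a,b$ are nonadjacent. Either $p\in X$ and $h(a)\geq1$, or $p$ is a common neighbor outside $X$. Both contradict \eqref{eq:key}.

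Thus every inner face has length at least six. Giving every inner corner the angle $120$ contradicts Lemma~\ref{lem:angles}.
\end{proof}

Now let $\Delta=4$. By \eqref{eq:tri}, a $3$-vertex lies in no triangle and has only $4$-vertices as neighbors, and every edge lies in at most one triangle. Edges at $3$-vertices and edges of triangles are light. By \eqref{eq:key}, two vertices on opposite sides of a light edge are adjacent whenever their values of $h$ sum to at least two.

\begin{lemma}\label{lem:four}
If $\Delta=4$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A $3$-vertex of $U$ has at most one square corner.
\item If a $3$-vertex lies on a $4$-cycle, its two neighbors on that cycle lie in no triangle.
\item A vertex of $U$ with two triangular corners has no square corner.
\item If an inner pentagonal face shares an edge with an inner triangular face, then all its vertices have degree four and none of its other edges lies in a triangle.
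\item If $w\in U$ has a triangular corner between two square corners, then its fourth corner is outer or belongs to a face of length at least six.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Two square corners of a $3$-vertex $u$ lie beside a common edge $uv$. Let the faces be $uabv$ and $ua'b'v$, where $b\ne b'$ by (P3). All four of $a,a',b,b'$ have $h\geq1$, which gives a $K_{3,3}$.

(ii) Let $uabv$ be the cycle, with $d(u)=3$, and let $vb'b''$ be a triangle. For the edge $uv$ we have $a\in A$ and $b',b''\in B$, each with $h\geq1$. So $a$ is adjacent to $b'$ and $b''$, and $b'b''$ lies in two triangles, which is impossible.

(iii) Let the triangles be $uvw$ and $uaa'$, and let $uabv$ be a face. For the edge $uv$ we have $A=\{a,a'\}$. Since $a$ is not adjacent to $w$, we can write $B=\{b,b'\}$. Now $h(a)\geq2$ and $h(a'),h(b)\geq1$, so $ab'$ and $a'b$ are edges. Then $h(b')\geq1$, so $a'b'$ is an edge, and we obtain a $K_{3,3}$.

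(iv) Let the faces be $uapbv$ and $uvw$. By (P3), neither $a$ nor $b$ equals $w$, so $a\in A$ and $b\in B$. They are nonadjacent, since otherwise the induced cycle $uabv$ would bound a third face at $uv$. If $p\in X$, then $h(a),h(b)\geq1$, contrary to \eqref{eq:key}. So $p\notin X$, and \eqref{eq:key} gives $h(a)=h(b)=0$. Hence $a,b$ have degree four and $t(ua)=t(vb)=0$. In $G_{uv}$ the vertex $p$ has lost two neighbors. By Lemma~\ref{lem:zero}, $d(p)=4$ and the other two neighbors of $p$ have degree four in $G_{uv}$. They are therefore not adjacent to $a$ or $b$, and $t(pa)=t(pb)=0$.

(v) Let the three faces be $uvw$, $wuax$ and $wvby$, and put $F=G_{uv}$. The vertices $x,y$ lie in $F$, because no edge is in two triangles. By Lemma~\ref{lem:zero}(ii) they have degree two in $F$. So their neighbors outside $F$ are exactly $w,a$ and $w,b$, respectively. The fourth corner of $w$ is not triangular by (iii). Suppose that it belongs to an inner face of length four or five. By (P3), the boundary of this face minus $w$ is a path in $F$ from $x$ to $y$. Lemma~\ref{lem:zero}(iii) and (iv) show that $x,y$ have the same two neighbors $p,q$ in $F$, and that $p,q$ are nonadjacent. So the face has length four; say it is $wxpy$.

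The cycle $wxqy$ is induced and does not bound a face. Hence $q\notin V(P)$, and therefore $x,y\in R$. The neighbors of $x$ in $P$ are $a,w,p$, so its outer corner lies between $a$ and $p$. Likewise the outer corner of $y$ lies between $b$ and $p$. Thus $px$ and $py$ enclose both an inner and an outer corner of $p$. So $p$ has degree two in $P$ and lies in $R$. Then $|R|\geq3$, and $C$ has length at most four. But $C$ contains $a,x,p,y,b$, and these are distinct, since $a=b$ would put $uv$ in a second triangle. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:four}
There is no minimal counterexample with $\Delta=4$.
\end{proposition}
\begin{proof}
Give square corners the angle $90$. In an inner face of length $\ell\geq5$, assign angles as follows.
\begin{itemize}
\item A $3$-vertex gets $135$ if it lies on a $4$-cycle, and $120$ otherwise.
\item If $\ell=5$, a $4$-vertex gets $120$ if one of its two edges on the face borders an inner triangular face, and $90$ otherwise.
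\item If $\ell\geq6$, a $4$-vertex gets $120$ if it lies in a triangle, and $90$ otherwise.
\end{itemize}
A pentagon next to an inner triangular face has angle sum $510$ by Lemma~\ref{lem:four}(iv). Any other pentagon has at most two $3$-vertices, so its sum is at most $2\cdot135+3\cdot90=540$. In a longer face, each angle $135$ is next to an angle $90$ by Lemma~\ref{lem:four}(ii). Each angle $90$ is next to at most two such angles, so the average angle is at most $120$. Thus we have an angle system.

A $3$-vertex of $U$ has total at least $360$ by Lemma~\ref{lem:four}(i). The same is clear for a $4$-vertex of $U$ without triangular corners. A large corner next to a triangular one has angle at least $120$. So Lemma~\ref{lem:four}(iii) and (v) show that a $4$-vertex of $U$ has at least as many corners of angle at least $120$ as triangular corners. Its total is therefore at least $360$, contrary to Lemma~\ref{lem:angles}.
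\end{proof}

\section{Degrees at least five}\label{sec:large}
Let $\Delta\geq5$. Give square corners the angle $90$ and large inner corners the angle $108$. A vertex $u\in U$ receives the following amounts from a neighbor $v$.
\begin{enumerate}[label=(R\arabic*)]
\item If $d(u)=3$, it receives $15$ for each square corner beside $uv$, and $6$ for each large one.
\item If $d(u)=4$ and $t(uv)=1$, consider the nontriangular corner beside $uv$. If it is square, $u$ receives $15$. If it is large and $u$ has two triangular corners, $u$ receives $6$.
\item If $d(u)=5$, $t(uv)=2$, and $t(ua)=2$ for some $a\in N(u)\setminus N[v]$, then $u$ receives $15$.
\end{enumerate}
In all three cases $uv$ is light and $d(v)=\Delta$, by \eqref{eq:tri}. There is one exception.
\begin{enumerate}[label=(R\arabic*),start=4]
\item Suppose that $\Delta=5$, that (R2) applies with a square face $uabv$, and that $v\in U$ has exactly three triangular corners. Then this amount of $15$ is paid by $a$ instead of $v$.
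\end{enumerate}

\begin{lemma}\label{lem:receive}
For every $u\in U$, the angles at $u$ and the amounts that $u$ receives sum to at least $360$.
\end{lemma}
\begin{proof}
At a $3$-vertex, each corner together with the two amounts received for it is worth at least $120$. At a $4$-vertex no two triangular corners are consecutive, by \eqref{eq:tri}. If there are two, each of the other corners is again worth at least $120$. If there is one, the two corners next to it are each worth at least $105$, and $60+105+105+90=360$. A $5$-vertex with four triangular corners has angle sum at least $330$, and (R3) applies to two of its edges. With five triangular corners the sum is $300$, and (R3) applies to all five edges. In all other cases the angles alone sum to at least $360$.
\end{proof}

\begin{proposition}\label{prop:six}
There is no minimal counterexample with $\Delta\geq6$.
\end{proposition}
\begin{proof}
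Rules (R1)--(R3) define an angle system. By Lemmas~\ref{lem:angles} and \ref{lem:receive}, it suffices to show that each $v\in U$ of degree $\Delta$ has total at least $360$. Each nontriangular corner of $v$ exceeds $60$ by at least $30$, and it accounts for at most $30$ in payments under (R1) and (R2). If $v$ makes $s$ payments under (R3), its total is thus at least $60\Delta-15s$. This is enough when $\Delta\geq8$ or $s=0$.

Suppose then that $v$ pays $u$ under (R3), and let $w,w'$ be their common neighbors. The vertex $u$ has at least four triangular corners, so one of $uw,uw'$ lies in two triangles. Its other end has degree $\Delta$ by \eqref{eq:tri}, and receives nothing. Hence no three consecutive neighbors of $v$ are paid under (R3). For $\Delta=7$ this gives $s\leq4$, as required.

Let $\Delta=6$, and list the neighbors of $v$ cyclically as $u,w,b_1,b_2,b_3,w'$. For the edge $uv$, some $a\in A$ has $h(a)\geq2$, and $a$ is adjacent to no $b_i$ by (P2). So \eqref{eq:key} gives $h(b_i)\leq1$. Thus $d(b_i)\geq5$ and $t(vb_i)\leq1$, and $v$ pays nothing to $b_i$. Moreover, $v$ has a nontriangular corner beside $vb_1$ and another beside $vb_3$. It pays at most $15$ to each of $u,w,w'$, so its total is at least $420-45$.
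\end{proof}

For the rest of this section $\Delta=5$. Then \eqref{eq:key} gives $h(a)+h(b)\leq2$ for nonadjacent $a\in A$ and $b\in B$. For $v\in U$, let $\tau(v)$ be the number of its triangular corners.

\begin{lemma}\label{lem:five}
Let $\Delta=5$, and let $u,v\in U$ be adjacent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v$ pays $u$ under \textup{(R3)}, then $\tau(v)=2$ and $v$ makes no other payment under \textup{(R3)}.
\item Suppose that \textup{(R1)} applies to $u,v$ with at least one square corner, or that \textup{(R2)} prescribes a positive amount, whether or not it is redirected by \textup{(R4)}. Then
\begin{equation}\label{eq:five}
 5-d(b)+t(vb)\leq1\qquad(b\in B).
\end{equation}
In particular, none of \textup{(R1)--(R3)} prescribes a payment from $v$ to a vertex of $B$. If both corners beside $uv$ are square, the two vertices of $B$ on these faces have degree five.
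\end{enumerate}
\end{lemma}
\begin{proof}
(i) Some $a\in A$ has $h(a)\geq2$, and there are no edges between $A$ and $B$ by (P2). So $t(vb)=0$ for both $b\in B$. Hence the only triangular corners of $v$ are those beside $uv$.

(ii) Here $|A|=2$. Some $a\in A$ has $h(a)\geq1$, because of a square face at $uv$ or a second triangle at $u$. By (P2) and (P3), the edges between $A$ and $B$ form a matching, with one edge for each square face at $uv$. If $b\in B$ is unmatched, then $h(b)\leq2-h(a)\leq1$, which is \eqref{eq:five}. If $b$ is matched, let $a'$ be the vertex of $A$ not adjacent to it. By \eqref{eq:h},
\[
 5-d(b)+t(vb)=h(b)-1\leq1-h(a').
\]
When there are two square faces, $h(a')\geq1$, and so $d(b)=5$. Finally, the left side of \eqref{eq:five} equals two for any recipient under (R1)--(R3).
\end{proof}

\begin{lemma}[Redirected payments]\label{lem:redirect}
Suppose that $a$ pays $u$ under \textup{(R4)}. Then $d(a)=5$, $t(ua)=0$, and this is the only payment along $ua$. If $a\in U$ and $\tau(a)\geq2$, then $\tau(a)=2$ and every neighbor of $a$ other than $u$ has degree five.
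\end{lemma}
\begin{proof}
Let the faces at $uv$ be $uvw$ and $uab_1v$, and list the neighbors of $v$ cyclically as $w,u,b_1,b_2,b_3$. Two of the three pairs $b_1b_2$, $b_2b_3$, $b_3w$ are edges, since $\tau(v)=3$. By \eqref{eq:five} they are $b_1b_2$ and $b_3w$, and $d(b_1)=5$. Since $h(b_2)\geq1$ and $b_2$ is not adjacent to $a$, we have $h(a)\leq1$. The edge $ab_1$ already contributes one to $h(a)$, so $d(a)=5$ and $t(ua)=0$. Then $uvw$ is the only triangle at $u$, and no other payment uses the edge $ua$.

Assume now that $a\in U$ and $\tau(a)\geq2$. List the neighbors of $a$ cyclically as $u,b_1,p_1,p_2,p_3$. At least two of the pairs
\[
 b_1p_1,\qquad p_1p_2,\qquad p_2p_3
\]
are edges. The edge $vw$ lies in two triangles, so it is light. Put $F=G_{vw}$. This graph contains $a$ but contains neither $u$ nor $b_1$.

Suppose some $p_i$ is outside $F$. By Lemma~\ref{lem:zero}(ii) and (iii), the other two lie in $F$, are nonadjacent, and have no neighbor outside $F$. Then at most one of the displayed pairs is an edge, a contradiction. So $a$ has degree three in $F$. Lemma~\ref{lem:zero}(i) and (iii) now give:
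\begin{itemize}
\item[$(*)$] If $c_F(ap_i)\leq6$, then the other two of $p_1,p_2,p_3$ are nonadjacent and have degree five in $F$.
\end{itemize}

If $p_1p_2$ and $p_2p_3$ are edges, then $c_F(ap_2)\leq3+5-2$. By $(*)$, the vertices $p_1,p_3$ have degree five and $b_1p_1$ is not an edge. Also $d(p_2)=5$ by \eqref{eq:tri}.

If $b_1p_1$ and $p_1p_2$ are edges, then $c_F(ap_1)\leq3+4-1$. By $(*)$, the vertices $p_2,p_3$ have degree five and are nonadjacent. Also $d(p_1)=5$ by \eqref{eq:tri}.

Finally, suppose that only $b_1p_1$ and $p_2p_3$ are edges. Then $p_1$ has degree at most four in $F$, so the conclusion of $(*)$ fails for each $i$. All three costs are therefore at least seven. This forces $p_2,p_3$ to have degree five, and $p_1$ to have degree four in $F$, hence five in $G$.
\end{proof}

\begin{proposition}\label{prop:five}
There is no minimal counterexample with $\Delta=5$.
\end{proposition}
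\begin{proof}
By Lemma~\ref{lem:redirect}, the rules define an angle system in which only $5$-vertices pay. By Lemmas~\ref{lem:angles} and \ref{lem:receive}, it suffices to show that each $5$-vertex $v\in U$ has total at least $360$.

If $\tau(v)\geq4$, then $v$ pays nothing. Indeed, (R1) requires two nontriangular corners at $v$, and so does (R2) by \eqref{eq:five}. Rules (R3) and (R4) are excluded by Lemmas~\ref{lem:five}(i) and \ref{lem:redirect}. So Lemma~\ref{lem:receive} applies.

Let $\tau(v)\leq3$. Each large corner exceeds $90$ by at least $18$ and accounts for at most two payments of $6$. After these payments, $v$ retains at least $360+30(3-\tau(v))$. The remaining payments consist of \emph{units} of $15$, and we must show that there are at most $2(3-\tau(v))$ of them.

By Lemma~\ref{lem:five}(ii), at most one neighbor of $v$ receives units from it under (R1) or (R2). Here we use that the common neighbor of $u$ and $v$ in (R2) has degree five. An edge carries two units only under (R1) with two square corners. Rule (R3) contributes at most one unit, and only when $\tau(v)=2$.

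\emph{Case $\tau(v)=3$.} Rule (R4) does not make $v$ pay, by Lemma~\ref{lem:redirect}, and any unit under (R2) is redirected. If (R1) applied with a square corner, the three triangular corners would be consecutive. Then $t(vb)=2$ for some $b\in B$, contrary to \eqref{eq:five}. So there are no units.

\emph{Case $\tau(v)=2$.} If $v$ pays under (R4), then by Lemma~\ref{lem:redirect} the only other possible unit is one under (R3). If $v$ pays nothing under (R4) but pays units under (R1), then all its other neighbors lie in $B$ and receive nothing from $v$. Otherwise there is at most one unit under each of (R2) and (R3). So there are at most two units.

\emph{Case $\tau(v)=1$.} Neighbors of degree five receive nothing from $v$. At least one of the other two vertices of the triangle at $v$ has degree five, by \eqref{eq:tri}. If some edge carries two units, then at least two neighbors have degree five, by Lemma~\ref{lem:five}(ii). In either case there are at most four units.

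\emph{Case $\tau(v)=0$.} At most one of the five edges carries two units, so there are at most six units.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We use the topological Hall theorem in the following form \cite{AH,Mes01,Mes03}. Let $V_1,\dots,V_m$ partition the vertices of a graph $G$, and put $V_J=\bigcup_{i\in J}V_i$. If
\[
 \Ht_j(\Ind(G[V_J]);\mathbb Q)=0\qquad(j\leq|J|-2)
\]
for every nonempty $J\subseteq\{1,\dots,m\}$, then there is an independent transversal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:main} failed for some $\Delta$, there would be a minimal counterexample, and $\Delta\geq3$ by Lemma~\ref{lem:basic}. Propositions~\ref{prop:three}, \ref{prop:four}, \ref{prop:six} and \ref{prop:five} exclude every such value. This proves \eqref{eq:main}.

Suppose now that all parts have size at least $\Delta+2$. Each induced subgraph $G[V_J]$ satisfies the hypotheses of the theorem, so $\eta(G[V_J])\geq|J|$. Vanishing of integral homology implies vanishing of rational homology, and the topological Hall theorem gives an independent transversal.
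\end{proof}

\section{Consequences and scope}\label{sec:consequences}
Given lists of colors at the vertices of a graph, the \emph{color degree} is at most $d$ if each color in the list of a vertex occurs in the lists of at most $d$ of its neighbors. Reed \cite{Reed} conjectured that lists of size $d+1$ then admit a proper coloring. Bohman and Holzman \cite{BH} disproved this, while Reed and Sudakov \cite{RS} showed that size $(1+o(1))d$ suffices.

\begin{corollary}\label{cor:list}
A graph with no $K_{3,3}$ minor has a proper coloring from any lists of size at least $d+2$ with color degree at most $d$.
\end{corollary}
\begin{proof}
For each color, take a copy of the subgraph induced by the vertices whose lists contain it. The disjoint union of these copies has no $K_{3,3}$ minor and has degrees at most $d$. Partition it by grouping the copies of each vertex. An independent transversal is a proper list coloring.
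\end{proof}

Let $K$ be a field, let $S=K[x_v:v\in V]$, and let $I(G)=(x_ux_v:uv\in E)$ be the edge ideal. For arbitrary graphs with $\Delta\geq1$, Dao, Huneke and Schweig \cite{DHS} bound the projective dimension of $S/I(G)$ by $(1-1/(2\Delta))|V|$.

\begin{corollary}\label{cor:pd}
If $G$ has no $K_{3,3}$ minor and has degrees at most $\Delta$, then over every field
\[
 \pd S/I(G)\leq\Bigl(1-\frac1{\Delta+2}\Bigr)|V|.
\]
\end{corollary}
\begin{proof}
Put $i=\pd S/I(G)$. By Hochster's formula \cite[Corollary 5.12]{MS}, some $W\subseteq V$ has $\Ht_{|W|-i-1}(\Ind(G[W]);K)\ne0$. The universal coefficient theorem and Theorem~\ref{thm:main} give $|W|-i\geq\eta(G[W])\geq|W|/(\Delta+2)$.
\end{proof}

\subsection{Graphs without a \texorpdfstring{$K_5$}{K5} minor}
Excluding the other Kuratowski graph raises the constant by one. In this case the edge recursion alone is enough.

\begin{theorem}\label{thm:K5}
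If $G=(V,E)$ has no $K_5$ minor and has degrees at most $\Delta$, then $\eta(G)\geq|V|/(\Delta+3)$. Consequently, parts of size at least $\Delta+3$ admit an independent transversal.
\end{theorem}
\begin{proof}
Take a minimal counterexample. The proof of Lemma~\ref{lem:basic}, with $D=\Delta+3$, shows that all degrees are at least four and that $t(uv)\leq d(u)-4$ for every edge.

By Wagner's theorem \cite[Theorem 7.3.4]{Die}, $G$ is a spanning subgraph of a graph built from plane triangulations and copies of the cubic Wagner graph by pasting along edges and triangles. Consider an end piece of this construction. It has a vertex belonging to no other piece, so it is a triangulation on at least five vertices. Choose a triangle $T$ of it containing all vertices shared with other pieces, and draw the piece so that $T$ has an interior vertex. Let $U$ be the vertex set of a component of the subgraph of $G$ induced by the interior vertices. All neighbors of $U$ lie in $U\cup V(T)$. Let $J$ be the number of edges of $G$ between $U$ and $T$. If $J=0$, let $P=G[U]$. Otherwise let $P$ consist of $T$ and all edges of $G$ meeting $U$. In both cases $P$ is a connected plane graph.

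Assign angles along the boundary walks of the faces. If $J>0$, give the outer corners the angle $180$. An inner triangle containing an edge of $T$ gets $90$ at its vertex in $U$ and $45$ at its other vertices. All other triangles get angles $60$, and all longer faces get angles $90$. An angle $60$ comes from a triangle of $G$. So a $4$-vertex of $U$ has no such angle, and a $5$-vertex has at most two. Every vertex of $U$ therefore has angle sum at least $360$.

If $J=0$, this contradicts Euler's formula, which bounds the sum of all angles by $360(|U|-2)$. If $J>0$, there are $3+J$ inner corners at $T$. Each is at least $45$, and each equals $90$ when $J=1$. So the angles at $T$ sum to more than $540+180$, contrary to the bound $360(|V(P)|-1)$ of \eqref{eq:euler}. The assertion about transversals follows as in Section~\ref{sec:proof}.
\end{proof}
The proofs of Corollaries~\ref{cor:list} and \ref{cor:pd} therefore apply to $K_5$-minor-free graphs with $3$ in place of $2$.

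\section{Examples and limitations}\label{sec:examples}
\paragraph{Graphs beyond the edge recursion.}
In each of the following planar graphs every edge has cost at least $\Delta+3$. So Lemma~\ref{lem:basic} by itself does not exclude any of the degrees from three to six.
\begin{center}
\small
\begin{tabular}{@{}lcc@{}}
\toprule
Graph & $\Delta$ & Costs of the edges\\
\midrule
Cube & $3$ & $6$\\
Cuboctahedron & $4$ & $7$\\
Icosahedron & $5$ & $8$\\
Pentakis dodecahedron & $6$ & $9$ and $10$\\
\bottomrule
\end{tabular}
\end{center}
In the icosahedron, for instance, the two sides of an edge have no edges between them, and $h=2$ on both sides. Inequality \eqref{eq:key} thus fails at every edge.

\subsection{Sharpness of the constants}\label{subsec:sharp}
\paragraph{Connectivity.}
For $1\leq s\leq\Delta$, the complex $\Ind(K_{s,\Delta})$ consists of two disjoint simplices. A disjoint union of $k$ copies of $K_{s,\Delta}$ therefore has $k(\Delta+s)$ vertices and $\eta=k$. For $s=2$ this graph is planar and attains equality in \eqref{eq:main} and in Corollary~\ref{cor:pd}. For $s=3$ it has no $K_5$ minor and attains equality in Theorem~\ref{thm:K5}.

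\paragraph{Transversals.}
The following is an instance of the construction of Haxell and Wdowinski \cite{HW}. Start with $K_{s,\Delta}$, partitioned into its two color classes. It has no independent transversal. Given a part $W$ with $s\leq|W|<\Delta+s-1$, add a new copy of $K_{s,\Delta}$ and replace $W$ by two parts. One consists of the new class of size $\Delta$ and $s-1$ vertices of $W$. The other consists of the new class of size $s$ and the rest of $W$.

An independent transversal cannot meet both new classes. It would therefore meet $W$ and contain an independent transversal of the previous graph, so there is none. The new parts have sizes $\Delta+s-1$ and $|W|+1$. Repeating the step makes all parts of size $\Delta+s-1$. Hence the part size in Theorem~\ref{thm:main} is optimal for every $\Delta\geq2$, and that in Theorem~\ref{thm:K5} is optimal for every $\Delta\geq3$.

\section{Further questions}\label{sec:open}
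The argument leaves the following problems open.
\begin{enumerate}
\item \emph{Equality.} Let $\Delta\geq3$. Does every graph attaining equality in \eqref{eq:main} have a spanning subgraph consisting of disjoint copies of $K_{2,\Delta}$? Lemma~\ref{lem:zero} gives only local information.
\item \emph{Other minor-closed classes.} Lemma~\ref{lem:contract} holds in any minor-closed class. Determine the best bound on $|V|/\eta$ in terms of $\Delta$ for $K_r$-minor-free graphs with $r\geq6$, and for graphs on a fixed surface.
\item \emph{Algorithms.} Can the transversal in Theorem~\ref{thm:main} be found in polynomial time?
\end{enumerate}

\section*{Use of generative AI}
The proofs and the text of this paper were produced by an AI system. No step depends on a computer calculation.

\end{document}
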